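\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\arrow}{\rightarrow}
\newcommand{\bs}{\backslash}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Ramanujan graphs with small girth, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Glasner's theorem that a tower of
Ramanujan graphs can have bounded girth while its minimal common covering is a
tree. The proof uses no number theory, and produces simple graphs of girth $4$
in every degree from $17$ on.
\end{abstract}
\maketitle

\section{Introduction}

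A finite connected $(q+1)$-regular graph is {\it Ramanujan} when its adjacency
eigenvalues, apart from $\pm(q+1)$, lie in $[-2\sqrt q,2\sqrt q]$. The first
infinite families were built from quaternions by Lubotzky, Phillips and Sarnak
(LPS) \cite{LPS} and by Margulis \cite{Margulis}. Their eigenvalue bound comes
from the theory of modular forms. These graphs also have large girth, and
Lubotzky \cite[Question 10.7.1]{Lubotzky} asked how the two properties are
related. Glasner showed that short cycles can survive in an infinite sequence
of Ramanujan coverings, even one that converges to the tree.

\begin{definition}
A {\it tower} is a sequence of finite connected graphs $X_n$ with base vertices
$x_n$, together with covering maps $(X_{n+1},x_{n+1})\arrow(X_n,x_n)$ of degree
greater than one. The groups $\Gamma_n=\pi_1(X_n,x_n)$ then form a decreasing
chain acting on the universal covering tree $T$. The {\it minimal common
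covering} of the tower is the graph $\left(\bigcap_n\Gamma_n\right)\bs T$.
\end{definition}

\begin{theorem}[{Glasner \cite[Theorem 1.2]{Glasner}}]\label{thm:main}
One can find a tower $(X_n)$ of regular Ramanujan graphs such that
\begin{enumerate}
\item\label{itm:girth} the girth of $X_n$ is bounded independently of $n$;
\item\label{itm:tree} the tower has $T$ as its minimal common covering.
\end{enumerate}
\end{theorem}

Glasner starts from the LPS theorem and lets the arithmetic group act on a
second Bruhat--Tits tree. A periodic flat in the product of the two trees gives
(\ref{itm:girth}). An approximation theorem then allows him to twist the
coverings so that (\ref{itm:tree}) holds. The last step can now be replaced by
a theorem of Ab\'ert, Glasner and Vir\'ag \cite{AGV}: a large Ramanujan graph
looks like a tree near most of its vertices, so random base vertices will do.

The proof given here uses none of these results. For any integer $q\ge16$ we
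start from $K_{q+1,q+1}$ and take double coverings. At each step we keep one
$4$-cycle closed and open a shortest non-trivial closed walk at the base
vertex. The only thing to check is that these two demands can be met without
losing the Ramanujan property. This takes a cofactor expansion and the
Cauchy--Schwarz inequality.

Bilu and Linial \cite{BL} proposed building Ramanujan graphs by repeated double
coverings. Marcus, Spielman and Srivastava \cite{MSS} proved, by interlacing
polynomials, that in the bipartite case a suitable covering always exists.
Their theorem does not say which cycles stay closed. More recently Jadbabaie,
Saberi and Sra \cite{JSS} introduced a determinant weight on signed subgraphs in
order to find such coverings algorithmically (see also Xu \cite{Xu}), and
Beiruty \cite{Beiruty} used this weight, with Schur complements, to reprove
their existence by linear algebra. Lemma \ref{lem:weight} below is an averaged
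form of this method, and I claim no novelty for it. Its induction is the one
used by Heilmann and Lieb \cite{HL} for the matching polynomial, which is the
average of the signed characteristic polynomials \cite{GG}.

What we add is Proposition \ref{prop:free}: the covering can be chosen so that
it remains Ramanujan however it is rewired over a few given edges. The idea of
making a local change appears in the introduction of \cite{Glasner}. It is set
aside there because it seems to require graphs that beat the Ramanujan bound by
a controlled amount. Later local modifications, such as those of
\cite{Alon,Paredes}, accept a small loss in the eigenvalue bound. We need no
margin in the eigenvalues. A bound on four diagonal entries of the resolvent at
$2\sqrt q$ is enough, and the determinant weight supplies it.

{\bf Remark:} Theorem \ref{thm:main} is proved completely in Sections
\ref{sec:review} and \ref{sec:proof}. Beyond its statement, Glasner's
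construction gives degree $q+1$ for every prime $q$, and girth $1$ when
$q\equiv1\pmod 4$. Section \ref{sec:arithmetic} recovers both refinements from
the LPS theorem by a separate short argument in a free group.

\section{Review}\label{sec:review}

In this section and the next, graphs have no loops or multiple edges, and
$q\ge2$ is an integer. A {\it cycle} is a connected $2$-regular subgraph.

\subsection{Closed walks}\label{sec:walks}
The elements of $\pi_1(X,x)$ are the non-backtracking closed walks at $x$. We
write $|\gamma|$ for the length of such a walk. A covering map embeds one
fundamental group in the other and preserves lengths.

If $X$ is connected and is not a tree, then {\it some shortest non-trivial
element of $\pi_1(X,x)$ has the form $PCP^{-1}$, where $P$ is a walk and $C$
runs once around a cycle.} Indeed, take any shortest non-trivial element and
follow it until a vertex is first repeated. This writes it as $P_1CP_2^{-1}$.
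Let $P$ be the shorter of $P_1$ and $P_2$. Then $PCP^{-1}$ is non-trivial and
is no longer than the original walk.

\subsection{Double coverings}\label{sec:double}
A {\it signing} of $X=(V,E)$ is a function $s:E\arrow\{\pm1\}$. It defines a
double covering $X^s$ with vertex set $V\times\{\pm1\}$, in which
$(u,\epsilon)$ is joined to $(v,s(uv)\epsilon)$ for each edge $uv$. The
{\it sign} of a walk is the product of the signs along it. A closed walk lifts
to closed walks exactly when its sign is $+1$.

Let $A$ be the adjacency matrix of $X$, and let $A_s$ be the matrix with entry
$s(uv)$ at each adjacent pair $u,v$ and $0$ elsewhere. The adjacency operator
of $X^s$ acts as $A$ on functions even in $\epsilon$, and as $A_s$ on functions
odd in $\epsilon$. So its spectrum is the union, with multiplicities, of those
of $A$ and $A_s$ \cite{BL}.

Call $s$ {\it good} if $2\sqrt q\,I-A_s$ is positive semidefinite. {\it If $X$
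is a bipartite $(q+1)$-regular Ramanujan graph and $s$ is good, then $X^s$ is
again such a graph.} Indeed, changing the signs of the coordinates on one side
of $X$ conjugates $A_s$ to $-A_s$, so the spectrum of $A_s$ lies in
$[-2\sqrt q,2\sqrt q]$. In particular the eigenvalue $q+1$ remains simple, and
$X^s$ is connected.

\subsection{The determinant weight}
Let $Y$ be a finite graph, possibly disconnected, with vertex set $V$ and all
degrees at most $q+1$. Choose a signing $s$ of $Y$ uniformly at random. For
$U\subset V$ let $Q_U$ be the principal submatrix of $2\sqrt q\,I-A_s$ indexed
by $U$, and put
\[
w(U)=\begin{cases}\det Q_U&\text{if $Q_U$ is positive definite,}\\
0&\text{otherwise,}\end{cases}
\qquad\quad Z(U)=\E\,w(U).
\]
The empty matrix counts as positive definite, with determinant $1$. We
abbreviate $U\setminus\{u\}$ to $U-u$.

\begin{lemma}\label{lem:weight}
For every $U\subset V$ we have $Z(U)>0$. If $u\in U$ has at most $q$ neighbors
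in $U$, then $Z(U)\ge\sqrt q\,Z(U-u)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, starting from $Z(\emptyset)=1$. Take any $u\in U$,
put $W=U-u$, and let $N$ be the set of neighbors of $u$ in $W$. Let $\E_u$
denote the average over the signs of the edges at $u$, the other signs being
fixed. We claim that
\begin{equation}\label{eqn:recursion}
\E_u\,w(U)\ \ge\ 2\sqrt q\,w(W)-\sum_{v\in N}w(W-v).
\end{equation}
If $Q_W$ is not positive definite, the right side is at most $0$ and the claim
is clear. Otherwise $Q_U$ is positive definite as soon as its determinant is
positive, by Sylvester's criterion. Expanding along the row and column of $u$,
we get
\[
w(U)\ \ge\ \det Q_U
=2\sqrt q\,\det Q_W-\sum_{v,v'\in N}s(uv)s(uv')\,(\adj Q_W)_{vv'}.
\]
The terms with $v\ne v'$ average to zero, and
$(\adj Q_W)_{vv}=\det Q_{W-v}=w(W-v)$. This proves (\ref{eqn:recursion}).

Each $v\in N$ has at most $q$ neighbors in $W$, so $Z(W-v)\le Z(W)/\sqrt q$ by
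induction. Averaging (\ref{eqn:recursion}) over the remaining signs gives
\[
Z(U)\ \ge\ \frac{2q-|N|}{\sqrt q}\,Z(W).
\]
The factor is positive since $|N|\le q+1<2q$, and it is at least $\sqrt q$ when
$|N|\le q$.
\end{proof}

\section{Ramanujan Graphs of Girth Four}\label{sec:proof}

\begin{proposition}\label{prop:free}
Let $X=(V,E)$ be a finite $(q+1)$-regular graph, and let $F$ be a set of
$k\le\frac12\sqrt q$ edges. Then $E\setminus F$ has a signing all of whose
extensions to $E$ are good.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:weight} to $Y=(V,E\setminus F)$. List the endpoints of the
edges of $F$, with repetitions, as $v_1,\dots,v_{2k}$. Each has degree at most
$q$ in $Y$, so
\[
\sum_i Z(V-v_i)\ \le\ \frac{2k}{\sqrt q}\,Z(V)\ \le\ Z(V).
\]
The weights are non-negative and $Z(V)>0$. Hence some signing of $Y$ has
$w(V)>0$ and $\sum_i w(V-v_i)\le w(V)$. For this signing $Q=Q_V$ is positive
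definite, and Cramer's rule gives $\sum_i(Q^{-1})_{v_iv_i}\le1$.

Let $f\in\R^V$. By the Cauchy--Schwarz inequality,
\[
f(v)^2=\langle Q^{-1/2}\delta_v,Q^{1/2}f\rangle^2
\le(Q^{-1})_{vv}\,\langle Qf,f\rangle\qquad(v\in V).
\]
Summing over the $v_i$ we obtain
\[
\langle Qf,f\rangle\ \ge\ \sum_{uv\in F}\bigl(f(u)^2+f(v)^2\bigr)
\ \ge\ 2\sum_{uv\in F}|f(u)f(v)|.
\]
Therefore every extension $t$ of our signing to $E$ satisfies
\[
\langle(2\sqrt q\,I-A_t)f,f\rangle
=\langle Qf,f\rangle-2\sum_{uv\in F}t(uv)f(u)f(v)\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $q\ge16$, so that the proposition applies with $k=2$. We construct
bipartite $(q+1)$-regular Ramanujan graphs $X_n$, each containing at least two
$4$-cycles. Begin with $X_1=K_{q+1,q+1}$, whose eigenvalues are $\pm(q+1)$ and
$0$, and with any base vertex $x_1$.

Given $(X_n,x_n)$, choose a shortest non-trivial element $\gamma_n=PCP^{-1}$ of
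$\Gamma_n$, as in Section \ref{sec:walks}, and a $4$-cycle $D\ne C$. Neither of
two distinct cycles contains the other, so there are edges $e\in C\setminus D$
and $e'\in D\setminus C$. Apply Proposition \ref{prop:free} with $F=\{e,e'\}$,
and choose the signs of $e$ and $e'$ so that
\[
C\text{ has sign }-1,\qquad D\text{ has sign }+1.
\]
Let $X_{n+1}$ be the resulting double covering and let $x_{n+1}=(x_n,1)$. By
Section \ref{sec:double} it is a bipartite Ramanujan graph, and $D$ lifts to
two $4$-cycles in it. So the construction continues, and every $X_n$ has girth
$4$.

The walk $\gamma_n$ has sign $-1$, so
$\gamma_n\in\Gamma_n\setminus\Gamma_{n+1}$. Thus the $\gamma_n$ are distinct
elements of $\Gamma_1$. There are only finitely many elements of each length,
so $|\gamma_n|\arrow\infty$. A non-trivial element of $\bigcap_n\Gamma_n$ would
be at least as long as every $\gamma_n$. The intersection is therefore trivial,
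which is (\ref{itm:tree}).
\end{proof}

\section{Arithmetic examples}\label{sec:arithmetic}

We now allow loops and multiple edges, and turn to the two refinements
mentioned in the introduction. We use the LPS theorem in the following form.

\begin{theorem}[{\cite{LPS}, \cite[Sections 7.3 and 7.4]{Lubotzky}}]
\label{thm:LPS}
For every prime $q$ there are a finite connected $(q+1)$-regular graph $X$ and
finite index normal subgroups $N_1>N_2>\cdots$ of $\Gamma=\pi_1(X,x)$, with
trivial intersection, such that every $N_m\bs T$ is Ramanujan. If
$q\equiv1\pmod4$, one can take for $X$ a single vertex with $(q+1)/2$ loops.
\end{theorem}

The $N_m$ are principal congruence subgroups modulo the powers of an auxiliary
prime. We need only the properties just stated.

\begin{proposition}[{Compare \cite[Theorem 4.1]{Glasner}}]
For $X$ as in Theorem \ref{thm:LPS}, there is a tower of $(q+1)$-regular
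Ramanujan graphs, all of the same girth as $X$, whose minimal common covering
is $T$.
\end{proposition}

\begin{proof}
Let $a=PCP^{-1}\in\Gamma$, where $C$ is a shortest cycle of $X$. Consider the
subgroups of the form $H=\langle b\rangle N_m$, with $b$ conjugate to $a$ in
$\Gamma$. The cycle $C$ has a closed lift in $H\bs T$, so this graph has the
same girth as $X$. It is Ramanujan, since its eigenfunctions pull back to
$N_m\bs T$. We show that for any such $H$ and any $g\ne1$ in $\Gamma$, some
subgroup $H'\le H$ of the same form omits $g$. Doing this for each $g$ in turn,
and discarding repetitions, gives the tower.

The group $\Gamma$ is free of rank at least two, so $N_m$ is not cyclic, while
the centralizers of $b$ and $g$ are cyclic. Choose $h\in N_m$ not commuting
with $b$. Then $h$ and $b$ freely generate a free group, so $b$ and $hbh^{-1}$
do not commute. One of these two elements, say $b'$, therefore fails to commute
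with $g$. Choose $m'>m$ with $[g,b']\notin N_{m'}$, and set
$H'=\langle b'\rangle N_{m'}$. We have $H'\le H$ because $b'\in bN_m$, and
$g\notin H'$ because $H'/N_{m'}$ is Abelian.
\end{proof}

{\bf Remark:} Shrinking the intersection by conjugation is Glasner's idea. The
commutator step is the standard proof that centralizers in a residually finite
group are separable; see for example \cite{Long}. Unlike
\cite[Section 4]{Glasner}, neither of our arguments gives a closed formula for
the graphs.

\section{Remarks and open questions}

\begin{itemize}
\item Glasner \cite[Question 5.2]{Glasner} asked whether a non-Abelian group
can occur as $\bigcap_n\Gamma_n$ for a tower of Ramanujan graphs, having shown
that congruence subgroups never give one. Proposition \ref{prop:free} shows
that it can. Let $q\ge4k^2$, and choose $k$ cycles of length $4$ in
$K_{q+1,q+1}$ that pass through $x_1$ and are otherwise disjoint. Let $F$
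consist of one edge from each, and take a good signing in which all $k$ cycles
have sign $+1$. Repeat with their lifts through the new base vertex, and so on.
Then $\bigcap_n\Gamma_n$ contains the fundamental group of a wedge of $k$
circles. Taking $k=2$ answers the question in every degree from $17$ on.

\item The number of cycles kept closed in this way is limited by the degree.
This leaves the following question.

\begin{question}
Is there a tower of regular Ramanujan graphs for which $\bigcap_n\Gamma_n$ is
not finitely generated?
\end{question}
\end{itemize}

\end{document}
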